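# Normal and anomalous condensate fluctuations in the weakly interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistics of the number of condensed particles is derived rigorously for a three-dimensional lattice Bose gas with weak contact repulsion $g$, at fixed temperature $T$ and chemical potential. The side $L$ of the box may be as large as $\exp(g^{-1/20})$. In the grand canonical ensemble the variance is asymptotic to $(TV/g)(1+L/L_*)$, with an explicit length $L_*\propto 1/(gT)$, and the distribution crosses over from a Gaussian to a weighted chi-square law. The single-mode formula $TV/g$ therefore holds if and only if $L\ll L_*$. In the canonical ensemble only the anomalous term, proportional to $V^{4/3}$, survives. No $c$-number replacement or truncation of the Hamiltonian is made.

## I. Introduction

Number fluctuations of a Bose-Einstein condensate can now be measured [1], but their size in an interacting gas is still debated [2]. The question is the exponent in $\langle\delta\hat N_0^2\rangle\propto N^\gamma$. Cherny [3] assumed that the condensate mode is uncorrelated with the others and obtained, in the grand canonical ensemble,

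$$\langle\delta\hat N_0^2\rangle=TV/g,\qquad g=4\pi\hbar^2a/m, \tag{1}$$

so that $\gamma=1$. He left the size of the neglected correlation open and proposed a relation between the ensembles as a hypothesis.

Giorgini, Pitaevskii and Stringari [4] found instead $\gamma=4/3$ in the canonical ensemble, using Bogoliubov theory. Hydrodynamic arguments support this value [5], and the corresponding non-Gaussian statistics has been computed in quadratic and effective theories [6]. None of these treatments controls the terms it omits, and the anomaly has been disputed [7].

The closest rigorous results concern the mean-field limit, where the box is comparable to the healing length. There Deuchert, Nam and Napiórkowski [8] proved the analogue of Eq. (1) and the limit law of $\hat N_0$. Deuchert, Napiórkowski and Ruba [9] found the law of the number of excited particles. These papers treat the continuum and reach the critical temperature, but in their regime the anomalous term is negligible in $\hat N_0$. Condensation in the thermodynamic limit has recently been proved [10], without a fluctuation law. For the classical Villain model, an almost optimal upper bound on the analogous longitudinal correlation is known [11].

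In this paper we prove, for the Bose-Hubbard model at weak coupling, that

$$\langle\delta\hat N_0^2\rangle\simeq\frac{TV}{g}\Big(1+\frac{L}{L_*}\Big),\qquad L_*\approx0.60\,\frac{\lambda_T^2}{a}, \tag{2}$$

where $\lambda_T$ is the thermal wavelength. The range of $L$ extends beyond every power of $L_*$. We also obtain the limit distribution in both ensembles. In place of a decoupling assumption, we show that the exact coherent-state distribution of the Gibbs state is log-concave in amplitude and phase outside a set of negligible probability.

Section II states the results and collects the tools. Section III constructs the effective Hamiltonian for amplitude and phase, Sec. IV evaluates the fluctuations, and Sec. V gives a summary.

## II. General remarks

### A. Model and results

On the periodic lattice $(\mathbb Z/L\mathbb Z)^3$, with $V=L^3$ sites, consider

$$\hat H=\sum_{x,y}\epsilon_{xy}\hat a_x^\dagger\hat a_y+\frac g2\sum_x(\hat n_x-\rho)^2,\qquad \rho=\frac\mu g+\frac12, \tag{3}$$

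where $(\epsilon f)_x=t\sum_{y\sim x}(f_x-f_y)$. Up to a constant, this is the Bose-Hubbard Hamiltonian with the term $-\mu\hat N$ included. The hopping $t$ corresponds to $\hbar^2/2m$. We write $\hat N_0$ for the occupation of the zero-momentum mode, $\hat N_{\rm out}=\hat N-\hat N_0$, $\beta=1/T$ and $\lambda=g\rho$.

Throughout, $t$ and $T$ are fixed, $\mu$ stays in a compact subset of $(0,\infty)$, and

$$g\to0,\qquad 3\le L\le\exp(g^{-1/20}). \tag{4}$$

Thus the healing length is fixed, the gas is dilute ($\rho a^3\propto g^2$), and $T\ll T_{\rm c}$. Define $c_4=\sum_{n\in\mathbb Z^3\setminus0}|n|^{-4}\approx16.53$ and

$$\sigma_1^2=\frac{TV}{g},\qquad\sigma_2^2=\frac{c_4T^2L^4}{32\pi^4t^2},\qquad\sigma^2=\sigma_1^2+\sigma_2^2 .$$

With independent standard Gaussian variables $\xi_n$, $n\in\mathbb Z^3$, put

$$Y=\frac1{\sqrt{2c_4}}\sum_{n\ne0}\frac{\xi_n^2-1}{|n|^2}.$$

The following statements hold along every sequence obeying Eq. (4).

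**(A)** In the grand canonical ensemble, $\langle\delta\hat N_0^2\rangle=[1+o(1)]\sigma^2$. If $\sigma_2^2/\sigma^2\to\vartheta\in[0,1]$, then $\delta\hat N_0/\sigma$ converges in distribution to $\sqrt{1-\vartheta}\,\xi_0-\sqrt\vartheta\,Y$.

**(B)** In the same ensemble, $\langle\delta\hat N^2\rangle=[1+o(1)]\sigma_1^2$. If $L\to\infty$, then $\langle\delta\hat N_{\rm out}^2\rangle=[1+o(1)]\sigma_2^2$ and $\langle\delta\hat N\,\delta\hat N_{\rm out}\rangle=o(\sigma_1\sigma_2)$.

**(C)** In the canonical ensemble of $M$ particles, let $gM/V$ stay in a compact subset of $(0,\infty)$ and let $L\to\infty$. Then $\langle\delta\hat N_0^2\rangle_c=[1+o(1)]\sigma_2^2$, and $\delta\hat N_0/\sigma_2$ converges in distribution to $-Y$.

Statement (A) gives Eq. (2), with $L_*=32\pi^4t^2/(c_4gT)=\pi^2\lambda_T^2/(c_4a)$.

Below, $g$ is sufficiently small, and the positive constants $C,c$ do not depend on $g$ or $L$. A quantity is called *negligible* if it is $O((\rho V)^{-k})$ for every $k$.

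We use two standard tools. First, let $e^{-U}$ be a probability density on a convex set, with $\operatorname{Hess}U\ge\mathsf Q>0$ for a constant matrix $\mathsf Q$. The Brascamp-Lieb inequality and Gaussian concentration [12] give

$$\operatorname{Var}f\le\mathbb E[\nabla f\cdot\mathsf Q^{-1}\nabla f],\qquad \ln\mathbb E\,e^{f-\mathbb Ef}\le\tfrac12\sup\nabla f\cdot\mathsf Q^{-1}\nabla f. \tag{5}$$

Second, let $\Gamma$ be the inverse of $\epsilon/t$ on functions of zero mean, extended by zero on constants. The Sobolev inequality and the Green function estimate read, uniformly in $L$,

$$f\cdot\Gamma f\le C\|f\|_{6/5}^2,\qquad|\nabla_x\Gamma(x,y)|\le C(1+|x-y|)^{-2}. \tag{6}$$

The first of these implies $|f_x-f_y|\le C\|\nabla f\|_2$.

### B. Coherent-state distribution

Introduce the kernel

$$K_\tau(w,z)=\langle0|e^{w\cdot\hat a}e^{-\tau\hat H}e^{z\cdot\hat a^\dagger}|0\rangle .$$

It is symmetric in $w$ and $z$, has nonnegative Taylor coefficients, and is invariant under $(w,z)\to(\zeta w,z/\zeta)$. The Husimi distribution of the Gibbs state is the probability measure

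$$\d\mathbb P=Z^{-1}K_\beta(\bar z,z)\,e^{-\|z\|^2}\prod_x\frac{\d^2z_x}{\pi},\qquad Z=\operatorname{Tr}e^{-\beta\hat H}.$$

Put $\tilde z_0=V^{-1/2}\sum_xz_x$ and $D=\|z\|^2-|\tilde z_0|^2$. Averaging a coherent-state projector over the phase of $\tilde z_0$, and over unitary rotations of the other modes, gives a function of $\hat N_0$ and $\hat N_{\rm out}$ only. Hence we have the following exact rule.

*Gamma rule.* To sample $(|\tilde z_0|^2,D)$, sample $(N_0,N_{\rm out})$ from the quantum state, and then take independent gamma variables of shapes $N_0+1$ and $N_{\rm out}+V-1$.

We need one crude bound. With $R=\|z\|/\sqrt V$,

$$\mathbb E\exp[cV(R-\sqrt\rho)^2]\le\rho^{CV}. \tag{7}$$

To prove it, put $s=\sqrt N-\sqrt{\rho V}$. A coherent trial state gives $Z\ge e^{-\beta\lambda V/2}$. In the $N$-particle sector,

$$\hat H\ge g(N-\rho V)^2/2V\ge\lambda s^2/2,$$

and the dimension of this sector is at most $[e(1+N/V)]^V\le(C\rho)^Ve^{s^2/\rho}$. Therefore $\langle e^{\beta\lambda s^2/4}\rangle\le\rho^{CV}$. Given $N$, the variable $\|z\|^2$ is gamma of shape $N+V$, so $\|z\|-\sqrt{N+V}$ has uniformly Gaussian tails. Since $\sqrt{N+V}-\sqrt N\le\sqrt V$, Eq. (7) follows.

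### C. Lee-Yang property

Call an entire function *stable* if it is a locally uniform limit of polynomials that do not vanish when all variables have positive real parts. A nonzero stable function $f$ has no zeros in that region, and $\operatorname{Re}\partial_i\ln f\ge0$ there for each variable. The following operations map a stable polynomial to a stable polynomial or to zero.

1. The map $w_x^n\mapsto\gamma_nw_x^n$, with $\gamma_n=e^{-bn^2+b'n}$ ($b\ge0$, $b'$ real) or $\gamma_n=\prod_{i<n}(1-i/k)_+$ ($k$ a positive integer). These are classical multiplier sequences; the multivariate statement is in Ref. [13].
2. The operator $P(\partial)$, where $P$ is a stable polynomial [14].

Related arguments for quantum spins and fermions appear in Ref. [15].

The function $K_0=e^{w\cdot z}$ is stable, being the limit of $\prod_x(1+w_xz_x/k)^k$. In the Trotter formula for $K_\tau$, an interaction factor is an operation of type 1. A hopping factor substitutes $e^{-s\epsilon}w$ for $w$, and this matrix has positive entries. The approximants converge in each particle-number sector and are dominated by the series of $e^{\|w\|\|z\|}$. Thus **$K_\tau$ is stable**.

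The generating function

$$\mathcal Z(j,j')=\mathbb E\,e^{j\cdot z+j'\cdot\bar z}=Z^{-1}e^{j\cdot j'}\,[e^{\partial_w\cdot\partial_z}K_\beta](j,j')$$

is stable too. Indeed, apply the second multiplier sequence in every variable. This gives stable polynomials whose coefficients increase to those of $K_\beta$ as $k\to\infty$. By operation 2, $e^{\partial_w\cdot\partial_z}$ preserves their stability. The limit exists because the $N$-particle part of $K_\beta$ carries a factor $e^{-cN^2/(\rho V)}$ for large $N$.

For $\nu_x>0$, let $\mathbb P_\nu\propto\exp(2\sum_x\nu_x\operatorname{Re}z_x)\,\mathbb P$. These sources serve only as a device in the proof. The mean $m_x=\mathbb E_\nu z_x$ is real, by the symmetry $z\to\bar z$. With $s_x^2=\mathbb E_\nu|z_x-m_x|^2$, we claim that

$$s_x^2\le m_x/\nu_x,\qquad\big(\mathbb E_\nu|z_x-m_x|^{2k}\big)^{1/2k}\le Ck^{3/2}s_x\quad(k\ge1). \tag{8}$$

The first bound is the Schwarz-Pick lemma for $\partial_{j_x}\ln\mathcal Z$, regarded as a function of $j'_x$ in the right half-plane.

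For the second we follow the idea of Newman's inequalities [16]. Let $f(\zeta)$ be either $\mathbb E_\nu e^{\zeta z_x}$ or $\mathbb E_\nu e^{\zeta(z_x-\bar z_x)}$. Both are real entire functions.

Suppose $\operatorname{Im}\zeta<0$. The gauge rotation $(j,j')\to(e^{i\chi}j,e^{-i\chi}j')$, with $\chi$ just below $\pi/2$, moves all arguments of $\mathcal Z$ into the right half-plane. So $f(\zeta)\ne0$, and the limit $\chi\to\pi/2$ gives $\operatorname{Im}(f'/f)\ge0$. The Nevanlinna representation of $f'/f$ then yields

$$f(\zeta)=e^{b'\zeta-b\zeta^2}\prod_n(1-\zeta/\zeta_n)e^{\zeta/\zeta_n},\qquad b\ge0,\quad\zeta_n\in\mathbb R .$$

Here $2b+\sum_n\zeta_n^{-2}=-(\ln f)''(0)\le4s_x^2$. Since $|(1-\zeta)e^\zeta|\le e^{|\zeta|^2/2}$, we get $|e^{-b'\zeta}f(\zeta)|\le e^{2s_x^2|\zeta|^2}$.

By Cauchy's estimate, both $|\mathbb E_\nu(z_x-m_x)^{2k}|$ and $\mathbb E_\nu(\operatorname{Im}z_x)^{2k}$ are at most $(Cks_x^2)^k$. Finally, every complex $\zeta$ obeys

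$$|\zeta|^{2k}\le2\operatorname{Re}\zeta^{2k}+3(4k|\operatorname{Im}\zeta|)^{2k},$$

as one sees by treating $|\operatorname{Im}\zeta|\le|\zeta|/4k$ and its opposite separately. This proves Eq. (8).

## III. Effective Hamiltonian for amplitude and phase

### A. Evolution of the kernel

Coherent-state kernels have been studied by convergent expansions in Ref. [17]. Here stability supplies the analyticity directly.

Write $w_x=\sqrt\rho\,e^{u_x}$, $z_x=\sqrt\rho\,e^{v_x}$ and $X=(u,v)$. The function $S(\tau,X)=\rho^{-1}\ln K_\tau$ is analytic for $\|X\|_\infty<\pi/2$. Let $p_x=\partial S/\partial u_x$, and let $\mathsf M$ be the Hessian of $S$ in $X$. The operators $\hat a_x^\dagger$ and $\hat a_x$ act on the kernel as $w_x$ and $\partial/\partial w_x$. Therefore

$$\partial_\tau S=\mathcal H(u,p)-\frac g2\,\partial_u^2S,\qquad S(0,X)=\sum_xe^{u_x+v_x}, \tag{9}$$

where $\partial_u^2=\sum_x\partial_{u_x}^2$ and

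$$\mathcal H=t\sum_y\sum_{x\sim y}(e^{u_x-u_y}-1)p_y-\frac\lambda2\sum_x(p_x-1)^2 .$$

We take $0\le\tau\le\beta$ and use the matrix norms

$$\|\mathsf M\|_k=\max_i\sum_j|\mathsf M_{ij}|\,(1+|x_i-x_j|)^k,$$

where $x_i$ is the site of the index $i$.

Cauchy's estimates on polydiscs do not depend on $V$. If an analytic function obeys $\|f\|\le1$ within sup-distance $\ell$ of $X$, then $\|\partial_u^2f(X)\|\le2/\ell^2$. This is because $\partial_u^2$ is the average of second derivatives along vectors with independent entries $\pm1$. For scalar $f$ one also has $\sum_i|\partial_if(X)|\le1/\ell$.

*First derivatives.* At $u_x=v_x=s\in\mathbb R$, the function $\ln K_\tau$ is convex in $s$, with slope $2\rho Vp_x(\tau,0)$ at $s=0$. It is at most $\rho Ve^{2s}$, since $\hat H\ge0$. At $s=0$ it is at least $\rho V-\beta\lambda V/2$, by Jensen's inequality. Comparing $s=0$ with $s=1/2$ gives $p_x(\tau,0)\le2$.

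Stability gives $\operatorname{Re}(e^{-u_x}p_x)\ge0$. Harnack's inequality on complex lines through the origin then yields $|p_x|\le C$ for $\|X\|_\infty\le1$. The same holds for $\partial S/\partial v_x$. Consequently $\|\mathsf M\|_0\le C$ and $|\partial_u^2p_x|\le C$ for $\|X\|_\infty\le1/2$.

At $X=0$, the number $q=p_x-1$ is independent of $x$. There $\mathcal H_{u_x}=0$ and $\mathcal H_{p_x}=-\lambda q$. Differentiating Eq. (9) in $u_x$ gives $|\dot q|\le C(|q|+g)$ with $q(0)=0$, so $q=O(g)$. Hence

$$|p_x-1|+|\mathcal H_{p_x}|\le C_1(\|X\|_\infty+g)\qquad\text{for }\|X\|_\infty\le1/2. \tag{10}$$

*Locality.* Differentiating Eq. (9) twice gives

$$(\partial_\tau-\mathcal H_p\cdot\partial_u)\mathsf M=\mathcal H_{XX}+\mathcal H_{XP}\mathsf M+\mathsf M\mathcal H_{PX}+\mathsf M\mathcal H_{PP}\mathsf M-\frac g2\partial_u^2\mathsf M, \tag{11}$$

where $P=\partial_XS$. The coefficient matrices are bounded and connect only equal or neighboring sites. Moreover,

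$$\|\mathsf M\mathsf M'\|_5\le C\big(\|\mathsf M\|_0\|\mathsf M'\|_5+\|\mathsf M\|_5\|\mathsf M'\|_0\big).$$

Thus the first four terms on the right of Eq. (11) have $\|\cdot\|_5$ norm at most $C(1+\|\mathsf M\|_5)$.

For $1/8\le\alpha\le1/4$, let $\mathcal M(\alpha)$ be the supremum of $\|\mathsf M\|_5$ over the region $\|X\|_\infty+g\le\alpha e^{-C_1\tau}$. By Eq. (10), the characteristics $\dot u=-\mathcal H_p$, $\dot v=0$ stay in this region when followed backward in $\tau$. Integrate Eq. (11) along them, and apply Cauchy's estimate to the last term. Gronwall's inequality gives

$$\mathcal M(\alpha)\le C+Cg\,\ell^{-2}\mathcal M(\alpha+\ell).$$

Choose $\ell\propto\sqrt g$ so that the last coefficient is $1/2$, and iterate from $1/8$ to $1/4$. As $\mathcal M(1/4)\le CL^5$, Eq. (4) yields

$$\mathcal M(1/8)\le2C+CL^5\,2^{-c/\sqrt g}\le C'.$$

Thus $\|\mathsf M\|_5$ is bounded on a polydisc of fixed radius. On a smaller one, $\|\mathsf M(\tau,X)-\mathsf M(\tau,0)\|_5\le C\|X\|_\infty$.

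*The Hessian at the origin.* At $X=0$ we have $\mathcal H_{uu}=2(1+q)\epsilon$, $\mathcal H_{up}=-\epsilon$ and $\mathcal H_{pp}=-\lambda$. By the bound just proved, the transport term and the last term of Eq. (11) are $O(g)$ in $\|\cdot\|_5$. Dropping them and setting $q=0$ leaves a Riccati equation. Its solution is $\mathsf M^0=\begin{pmatrix}A&B\\B&A\end{pmatrix}$, where

$$\dot A=2\epsilon(1-A)-\lambda A^2=-\lambda B^2,\qquad\dot B=-(\epsilon+\lambda A)B,\qquad A(0)=B(0)=1 .$$

Let $\omega^2=\epsilon(\epsilon+2\lambda)$ be the squared Bogoliubov frequency. Put $\mathsf c=\cosh\omega\tau$, $\mathsf s=\omega^{-1}\sinh\omega\tau$ and $\mathsf d=\mathsf c+(\epsilon+\lambda)\mathsf s$. Substitution verifies

$$A=(\mathsf c+\epsilon\mathsf s)/\mathsf d,\qquad B=1/\mathsf d .$$

These functions are analytic near the interval $0\le\epsilon\le12t$, so their lattice kernels decay exponentially, uniformly in $L$. Gronwall's inequality now gives $\|\mathsf M(\tau,0)-\mathsf M^0\|_5\le Cg$. On a polydisc of fixed radius we conclude that

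$$\|\mathsf M(\beta,X)-\mathsf M^0(\beta)\|_5\le C(g+\|X\|_\infty). \tag{12}$$

### B. Convexity

Put $z_x=\sqrt\rho\,e^{r_x+i\theta_x}$ and $\eta=\rho^{-1/8}$. Let $\mathcal B_\eta$ be the cube $\|r\|_\infty,\|\theta\|_\infty\le\eta$. On this cube $\mathbb P$ has a density proportional to $e^{-\rho\Phi}$, with the effective Hamiltonian

$$\Phi(r,\theta)=\sum_x\Big(e^{2r_x}-\frac{2r_x}\rho\Big)-S(\beta,r-i\theta,r+i\theta). \tag{13}$$

By Eqs. (10) and (12), $\partial_{r_x}\Phi(0)=O(g)$ and

$$\operatorname{Hess}\Phi=2\operatorname{diag}(\mathsf a,\mathsf b)+\mathsf E,\qquad\|\mathsf E\|_5\le C\eta. \tag{14}$$

Here, with $\tau=\beta$,

$$\mathsf b=A-B=\frac{\mathsf c-1+\epsilon\mathsf s}{\mathsf d},\qquad\mathsf a=2-A-B=\mathsf b+\frac{2\lambda\mathsf s}{\mathsf d}.$$

Hence $c\le\mathsf a\le C$ and $c\epsilon\le\mathsf b\le C\epsilon$. At long wavelengths,

$$\mathsf a_0\equiv\mathsf a|_{\epsilon=0}=\frac{2\beta\lambda}{1+\beta\lambda},\qquad\mathsf b=\beta\epsilon+O(\epsilon^2). \tag{15}$$

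Since $\mathsf b$ has no gap, we must show that $\mathsf E$ is small relative to it. Gauge invariance implies that $\mathsf E$ annihilates a constant shift of $\theta$. For a tangent vector $(r',\theta')$ we therefore have

$$\theta'\cdot\mathsf E^{\theta\theta}\theta'=-\tfrac12\sum_{x,y}\mathsf E^{\theta\theta}_{xy}(\theta'_x-\theta'_y)^2,\qquad r'\cdot\mathsf E^{r\theta}\theta'=\sum_{x,y}r'_x\,\mathsf E^{r\theta}_{xy}(\theta'_y-\theta'_x).$$

Bound $(\theta'_x-\theta'_y)^2$ by $|x-y|$ times the sum of $(\nabla_e\theta')^2$ over the edges $e$ of a shortest path. For either block, a fixed edge $e$ then receives total weight at most

$$\sum_x\ \sum_{y:\,|x-y|\ge|x-e|}|\mathsf E_{xy}|\,|x-y|\le C\eta\sum_x(1+|x-e|)^{-4}\le C\eta .$$

With the Cauchy-Schwarz inequality, the quadratic form of $\mathsf E$ is bounded by $C\eta(\|r'\|_2^2+\|\nabla\theta'\|_2^2)$. Thus, as quadratic forms on all of $\mathcal B_\eta$,

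$$2(1-C\eta)\operatorname{diag}(\mathsf a,\mathsf b)\le\operatorname{Hess}\Phi\le2(1+C\eta)\operatorname{diag}(\mathsf a,\mathsf b). \tag{16}$$

### C. Exclusion of large fields

Let $\mathcal G_\eta$ be the gauge-invariant set of fields $e^{i\chi}z$, where $z\in\mathcal B_\eta$, $\sum_x\theta_x=0$ and $\chi$ is arbitrary. It contains $\mathcal B_{\eta/2}$. We show that

$$\mathbb P(\mathcal G_{\eta/2}^{\,c})\ \text{ is negligible}. \tag{17}$$

Fix a site $o$. Take the sources $\nu_o=1$ and $\nu_x=\nu\in[0,1]$ for $x\ne o$, and define

$$\Theta(\nu)=\max_x\mathbb E_\nu|z_x-\sqrt\rho|^2 .$$

We first bound $\Theta(1)$, then lower $\nu$ to zero, and finally remove the source at $o$.

*Uniform source.* At $\nu=1$ we have $m_x=m$ for all $x$, and $s_x^2\le m$ by Eq. (8). The triangle inequality gives $\mathbb E_1(R-m)^2\le m$. The entropy of $\mathbb P_1$ relative to $\mathbb P$ is at most $2Vm$. The entropy inequality and Eq. (7) therefore give $\mathbb E_1(R-\sqrt\rho)^2\le C(\ln\rho+m)$. It follows that $(m-\sqrt\rho)^2\le C(\ln\rho+m)$, and hence $\Theta(1)\le C\rho^{1/2}$.

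*Lowering the source.* Suppose that $\nu>0$ and $\Theta(\nu)\le\rho^{11/20}$. By Eq. (8),

$$\mathbb P_\nu\big(|z_x-\sqrt\rho|>\eta\sqrt\rho/10\big)\le C\exp\big[-c(\eta\sqrt{\rho/\Theta})^{2/3}\big]\le Ce^{-c\rho^{1/15}} .$$

Summing over the sites and using Eq. (4), we find

$$\mathbb P_\nu(\mathcal B_{\eta/4}^{\,c})\le e^{-c\rho^{1/15}}. \tag{18}$$

Conditioned on $\mathcal B_\eta$, the measure $\mathbb P_\nu$ has a density proportional to $e^{-U}$, where

$$U=\rho\Phi-2\sqrt\rho\sum_x\nu_xe^{r_x}\cos\theta_x .$$

The Hessian of the source term is at least $\sqrt\rho\sum_x\nu_x(\theta_x'^2-Cr_x'^2)$. Together with Eq. (16), this bounds the Hessian of $U$ below by

$$c\big(\rho\|r'\|_2^2+\rho\|\nabla\theta'\|_2^2+\sqrt\rho\,\theta_o'^2\big).$$

Equations (5) and (6) give $\operatorname{Var}r_x\le C/\rho$ and $\operatorname{Var}\theta_x\le C\rho^{-1/2}$. The mean of $\theta_x$ vanishes by symmetry.

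To bound the mean of $r_x$, integrate $\partial_{r_x}U$ by parts, using a Lipschitz cutoff that equals one on $\mathcal B_{\eta/4}$ and vanishes on the boundary of $\mathcal B_\eta$. By Eq. (18), the mean of $\partial_{r_x}U$ is negligible. By Eq. (14),

$$\rho^{-1}\partial_{r_x}U=2(\mathsf ar)_x+O(\eta^2+\rho^{-1/2}).$$

The kernel of $1/\mathsf a$ is uniformly summable, so the mean of $r_x$ is $O(\rho^{-1/4})$.

The complement of $\mathcal B_\eta$ contributes negligibly to $\Theta$, by Eqs. (8) and (18). Thus $\Theta(\nu)\le\rho^{11/20}$ implies $\Theta(\nu)\le C\rho^{1/2}$. Since $\Theta$ is continuous and starts below this gap, the stronger bound holds for every $\nu\in(0,1]$. By continuity, Eq. (18) holds at $\nu=0$ as well.

*Removing the last source.* For a gauge-invariant event $\mathcal A$, averaging over the global phase gives

$$\mathbb P_{\nu=0}(\mathcal A)=\mathbb E[I_0(2|z_o|);\mathcal A]/\mathcal N,\qquad\mathcal N=\mathbb E\,I_0(2|z_o|),$$

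where $I_0$ is the modified Bessel function.

Let $\mathbb P'$ be $\mathbb P$ conditioned on $\mathcal G_\eta$. Under $\mathbb P'$, the pair $(r,\theta)$ has density proportional to $e^{-\rho\Phi}$ on a convex subset of $\{\sum_x\theta_x=0\}$, and its law is translation invariant. Hence $\mathbb E'|z_o|\le\mathbb E'R$. Equation (18), then Eq. (5), then Jensen's inequality, and then Eq. (7) give

$$\mathcal N\le2\,\mathbb P(\mathcal G_\eta)\,\mathbb E'e^{2|z_o|}\le C\,\mathbb P(\mathcal G_\eta)\,e^{2\mathbb E'R}\le C\,\mathbb Ee^{2R}\le\rho^Ce^{2\sqrt\rho}.$$

Put $y=\rho^{1/20}$. The function $I_0$ is increasing, and $I_0(2s)\ge ce^{2s}/\sqrt{1+s}$. Therefore

$$\mathbb P\big(\mathcal G_{\eta/2}^{\,c},\ |z_o|\ge\sqrt\rho-y\big)\le\rho^Ce^{2y-c\rho^{1/15}} .$$

If $R\ge\sqrt\rho-y$, some site has $|z_x|\ge\sqrt\rho-y$. Summing over the sites and using Eq. (7) once more,

$$\mathbb P(\mathcal G_{\eta/2}^{\,c})\le V\rho^Ce^{2y-c\rho^{1/15}}+\rho^{CV}e^{-cVy^2}.$$

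Both terms are negligible, which proves Eq. (17).

## IV. Condensate fluctuations

### A. Reduction to two variables

By Eqs. (7) and (17), conditioning on $\mathcal G_\eta$ changes the laws and the first two moments of $\|z\|^2$ and $D$ negligibly. In this subsection all averages refer to $\mathbb P'$, and we set $\chi=0$. Equations (5) and (16) give

$$\operatorname{Var}f\le\frac C\rho\,\mathbb E\big[\|\partial_rf\|_2^2+\partial_\theta f\cdot\Gamma\partial_\theta f\big]. \tag{19}$$

In particular $\operatorname{Var}r_x$ and $\operatorname{Var}\theta_x$ are $O(1/\rho)$. Since $D=\min_\zeta\sum_x|z_x-\zeta|^2$, it follows that $\mathbb ED\le CV$. Equation (19) also gives

$$\operatorname{Var}\Big(\|z\|^2-2\rho\sum_xr_x\Big)\le C\eta^2\rho V. \tag{20}$$

The nonlinear terms in $D$ require a second use of Eq. (19). Let $F_x=F(r_x,\theta_x)$, where $F$ has Lipschitz constant $\ell$. We claim that

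$$\mathbb E[F\cdot\Gamma F]\le C\ell^2L^4/\rho. \tag{21}$$

Indeed, $F\cdot\Gamma F=\sum_e(\varphi_e\cdot F)^2$ with $\varphi_e(y)=\nabla_e\Gamma(\cdot,y)$. Each $\varphi_e$ has zero sum, so $\mathbb E\,\varphi_e\cdot F=0$ by translation invariance. Equations (6) and (19) bound its variance by

$$C\rho^{-1}\ell^2\big(\|\varphi_e\|_2^2+\|\varphi_e\|_{6/5}^2\big)\le C\ell^2L/\rho .$$

Summing over the $3V$ edges proves Eq. (21).

Now put $W=\rho\sum_x\theta_x^2$ and $\phi=V^{-1}\sum_xe^{r_x+i\theta_x}$. Direct differentiation gives $\|\partial_rD\|_2^2\le C\rho D$ and

$$\partial_{\theta_x}(D-W)=2\rho\Big\{\operatorname{Im}\big[(\bar\phi-1)e^{r_x+i\theta_x}\big]+e^{r_x}\sin\theta_x-\theta_x\Big\}.$$

Here $|\phi-1|\le C\eta$, and $e^r\sin\theta-\theta$ has Lipschitz constant $C\eta$. Equations (19) and (21) yield

$$\operatorname{Var}(D-W)\le C(V+\eta^2L^4). \tag{22}$$

It remains to find the joint law of $\sum_xr_x$ and $W$. Let $e_n$ be a real orthonormal eigenbasis of $\epsilon$, labeled by the momenta $2\pi n/L$, and let $\mathsf b_n$ be the eigenvalues of $\mathsf b$. Define

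$$y_0=\sqrt{2\rho\mathsf a_0}\;e_0\cdot(r-\mathbb Er),\qquad y_n=\sqrt{2\rho\mathsf b_n}\;e_n\cdot\theta\quad(n\ne0).$$

These variables have zero mean. Complete them with the remaining modes of $r$, scaled in the same way. By Eq. (16), the Hessian of $\rho\Phi$ in these coordinates is $1+O(\eta)$ in operator norm. Consequently the $y_n$ have uniformly Gaussian tails, and

$$\varepsilon_n=\rho\,\frac{\partial\Phi}{\partial y_n}-y_n\qquad\text{obeys}\qquad\operatorname{Var}\varepsilon_n\le C\eta^2. \tag{23}$$

Let $f=\exp(i\sum_ns_ny_n)$, with finitely many nonzero real $s_n$. Integrate by parts with a cutoff equal to one on $\mathcal G_{\eta/2}$. The boundary contribution is negligible by Eq. (17), so

$$\mathbb E\,\partial f/\partial y_n=\mathbb E[(y_n+\varepsilon_n)f]+o(1).$$

Taking $f=1$ gives $\mathbb E\varepsilon_n=o(1)$, and then $\varepsilon_n$ can be dropped by Eq. (23). The characteristic function $\Psi$ of any limit law thus satisfies $\partial\Psi/\partial s_n=-s_n\Psi$. Hence every fixed finite family of the $y_n$ converges, with all moments, to independent standard Gaussians $\xi_n$.

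By Eq. (15) and the identity $\rho T/\lambda=T/g$,

$$2\rho\sum_x(r_x-\mathbb Er_x)=\sqrt{\rho V+\sigma_1^2}\;y_0,\qquad W=\sum_{n\ne0}\frac{y_n^2}{2\mathsf b_n}.$$

The modes with $|n|>J$ contribute to $W$ a term of variance at most $C\sum_{|n|>J}\mathsf b_n^{-2}\le CL^4/J$, by Eq. (5). For fixed $n$ and $L\to\infty$, we have $1/(2\mathsf b_n)\sim TL^2/(8\pi^2t|n|^2)$. Combining these facts with Eqs. (20) and (22), and letting $J\to\infty$ last, we obtain

$$\left(\frac{\|z\|^2-\mathbb E\|z\|^2}{\sqrt{\rho V+\sigma_1^2}},\ \frac{D-\mathbb ED}{\sigma_2}\right)\longrightarrow(\xi_0,Y) \tag{24}$$

in distribution and with second moments, when $L\to\infty$. If $L$ stays bounded, the first component still converges, and $\operatorname{Var}D=O(1)$.

### B. Grand canonical ensemble

The gamma rule gives the exact relations

$$\langle\delta\hat N^2\rangle=\operatorname{Var}\|z\|^2-\mathbb E\|z\|^2,\qquad\langle\delta\hat N_0^2\rangle=\operatorname{Var}|\tilde z_0|^2-\mathbb E|\tilde z_0|^2,$$

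$$\langle\delta\hat N_{\rm out}^2\rangle=\operatorname{Var}D-\mathbb ED,\qquad\langle\delta\hat N\,\delta\hat N_{\rm out}\rangle=\operatorname{Cov}(\|z\|^2,D)-\mathbb ED .$$

Here $|\tilde z_0|^2=\|z\|^2-D$. The means of $\|z\|^2$ and $|\tilde z_0|^2$ are $\rho V[1+O(\eta)]$, and $\mathbb ED=O(V)$. Note also that $\rho V$ is of the same order as $\sigma_1^2$. Equation (24) now gives statement (B) and the variance in (A).

For the distribution, the same rule gives $\mathbb Ee^{is|\tilde z_0|^2}=\langle(1-is)^{-\hat N_0-1}\rangle$. Replace $s$ by $s/\sigma$ and expand the logarithm of $1-is/\sigma$. Since $N_0/\rho V\to1$ in probability,

$$\mathbb E\exp\Big[\frac{is}\sigma\big(|\tilde z_0|^2-\mathbb E|\tilde z_0|^2\big)\Big]=e^{-s^2\rho V/2\sigma^2}\big\langle e^{is\,\delta\hat N_0/\sigma}\big\rangle+o(1).$$

The prefactor is bounded away from zero. Dividing by it removes the term $\rho V$ from the Gaussian variance in Eq. (24). This proves statement (A).

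### C. Canonical ensemble

Since $g\langle\hat N\rangle/V=\mu+o(1)$ uniformly on compact sets, we can choose $\mu$ so that $\langle\hat N\rangle=M$. Expand

$$f(\zeta)=\frac{K_\beta(\zeta\bar z,z)}{K_\beta(\bar z,z)}=\sum_N\pi(N|z)\,\zeta^N .$$

The coefficients $\pi(N|z)$ are nonnegative and sum to one. The Husimi distribution of the canonical state has density $\pi(M|z)/\mathbb E\,\pi(M|z)$ with respect to $\mathbb P$.

We evaluate this density by a local limit argument of the type used in Ref. [18]. Let $z\in\mathcal G_\eta$. Distributing a factor $\sqrt\zeta$ to each argument of $K_\beta$, we see from stability that $f$ has no zeros for $|\arg\zeta|<\pi-2\eta$. Being entire of order zero, $f$ is then a product of real linear and quadratic factors $\pi_0+\pi_1\zeta+\pi_2\zeta^2$. Their coefficients are nonnegative, sum to one, and obey $\pi_1^2\ge\pi_0\pi_2$.

Thus $\pi(\cdot|z)$ is the law of a sum of independent variables with values in $\{0,1,2\}$. Each of them has variance at most $3\pi_1(\pi_0+\pi_2)$, and

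$$|\pi_0+\pi_1e^{i\varphi}+\pi_2e^{2i\varphi}|^2\le1-2\pi_1(\pi_0+\pi_2)(1-\cos\varphi).$$

Denote the mean and variance of $\pi(\cdot|z)$ by $m(z)$ and $s^2(z)$. It follows that $|f(e^{i\varphi})|\le e^{-cs^2\varphi^2}$ for $|\varphi|\le\pi$. By Eq. (12),

$$s^2=\rho\sum_{x,y}\partial_{u_x}\partial_{u_y}S=\frac{\rho V}{1+\beta\lambda}[1+O(\eta)].$$

The central limit theorem for bounded summands and Fourier inversion give, uniformly on $\mathcal G_\eta$,

$$\sqrt{2\pi}\,s\;\pi(M|z)=e^{-(M-m)^2/2s^2}+o(1). \tag{25}$$

Gauge invariance and Eq. (13) give

$$m(z)=\rho\sum_xp_x=\|z\|^2-V-\frac\rho2\sum_x\partial_{r_x}\Phi .$$

The mean of $m(z)$ under $\mathbb P$ is $M$. By Eqs. (20) and (23), therefore,

$$\frac{m(z)-M}{\sqrt{\rho V}}=\Big(\sqrt{2/\mathsf a_0}-\sqrt{\mathsf a_0/2}\Big)y_0+o(1)$$

in mean square under $\mathbb P'$.

Equation (25) now shows that $\mathbb E\,\pi(M|z)$ is of order $(\rho V)^{-1/2}$. So $\mathcal G_\eta^{\,c}$ remains negligible in the canonical ensemble. On $\mathcal G_\eta$ the canonical density is bounded and is asymptotically a function of $y_0$ alone.

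By Eq. (24), the variable $(D-\mathbb ED)/\sigma_2$ is asymptotically independent of $y_0$, and its square is uniformly integrable. Its limit law, mean and variance are thus unchanged in the canonical ensemble. The gamma rule adds to $N_{\rm out}$ only a constant and a noise of variance $O(V)=o(\sigma_2^2)$. Since $\hat N_0=M-\hat N_{\rm out}$, statement (C) follows.

### D. Comparison with the single-mode approximation

Reference [3] works with an infinitesimal symmetry-breaking field, whereas our statements concern the Gibbs state of a finite box without one. In this setting they answer the questions raised there.

First, Eq. (1) is asymptotically exact if and only if $L/L_*\to0$.

Second, statement (B) determines the neglected correlator whenever $L/L_*$ stays bounded away from zero:

$$\frac{\langle\delta\hat N_0\,\delta\hat N_{\rm out}\rangle}{V}=-[1+o(1)]\,\frac{c_4T^2L}{32\pi^4t^2}.$$

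It is negative and grows linearly with $L$, so the condensate mode is not independent of the others.

Third, $T\,\partial\langle\hat N_0\rangle/\partial\mu=\langle\delta\hat N_0\,\delta\hat N\rangle=\sigma_1^2+o(\sigma^2)$. Together with (A) and (C), this gives, for $L\to\infty$,

$$\langle\delta\hat N_0^2\rangle=T\frac{\partial\langle\hat N_0\rangle}{\partial\mu}+\langle\delta\hat N_0^2\rangle_c+o(\sigma^2).$$

This is the relation conjectured in Ref. [3], to leading order. The canonical term in it is the anomalous one predicted in Ref. [4].

## V. Summary

For the weakly interacting lattice Bose gas, we have derived the variance and the limit distribution of the condensate number from the full Hamiltonian, in both ensembles. The normal term $TV/g$ is the Gaussian fluctuation of the total number of particles. The anomalous term comes from long-wavelength phase fluctuations and dominates beyond $L_*\approx0.60\,\lambda_T^2/a$.

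The proof is restricted to a lattice with contact repulsion, to $T\ll T_{\rm c}$, and to $L\le\exp(g^{-1/20})$. It does not cover the limit $L\to\infty$ at fixed $g$, where rare large fields occur somewhere in the box and Eq. (17) is no longer available.
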